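\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\hg}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{exam}[thm]{Example}

\title[Sums of almost abelian Lie algebras]
{Sums of two almost abelian\\[3pt] Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} It is shown that a Lie algebra which is the sum of
two almost abelian subalgebras is almost solvable, over any field. More
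precisely, if two abelian subalgebras span a subspace of finite codimension
$d$, then there is an ideal, of codimension bounded in terms of $d$ alone,
whose derived algebra is nilpotent of class at most $2$. This class is best
possible. A similar result is obtained for subalgebras with
finite-dimensional derived algebras.

\smallbreak\noindent\textbf{MSC.} 17B30; 17B05, 17B65, 15A69

\section{Introduction}

A Lie algebra $\g$ is the sum of two subalgebras $\ag$ and $\bg$ if
\[ \g=\ag+\bg \]
as vector spaces. Neither summand need be an ideal, so it is seldom clear which
of their properties pass to $\g$. The basic result comes from It\^o's theorem
on products of abelian groups \cite{I}, whose proof carries over to Lie
algebras: if $\ag$ and $\bg$ are abelian, then so is $[\g,\g]$. Kegel \cite{K}
asked whether a sum of two nilpotent subalgebras is solvable. Even in finite
dimensions the answer depends on the characteristic \cite{P1,Z}.

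This article concerns the stability of It\^o's theorem under
finite-dimensional perturbations. We call a Lie algebra \textit{almost abelian}
(respectively, \textit{almost solvable}) if it has an abelian (respectively,
solvable) ideal of finite codimension. The problem is to decide whether a sum
of two almost abelian Lie algebras is almost solvable. It is the Lie analogue
of a question of Chernikov about groups \cite[Problem 7.55]{Kou}.

The closest results known to us are due to Petravchuk. He proved that
$\g=\ag+\bg$ is almost solvable when $[\ag,\ag]$ and $[\bg,\bg]$ are both
finite-dimensional \cite{P2}, and also when $\ag$ is almost abelian and $\bg$
is finite-dimensional over its centre \cite{P3}. In each case at least one
summand has a finite-dimensional derived algebra. This can fail for an algebra
with an abelian ideal of codimension one.

We answer the question affirmatively over every field, and we do not need
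$\ag+\bg$ to be a subalgebra. Theorem~\ref{main} asserts that if $\ag,\bg$ are
abelian and $\ag+\bg$ has codimension at most $d$ in $\g$, then $\g$ has an
ideal $\hg$ satisfying
\[ [\hg',[\hg',\hg']]=0,\qquad \hg'=[\hg,\hg], \]
whose codimension is bounded by a function of $d$. In particular, $\hg$ has
derived length at most $3$. Since the bound is uniform, the theorem also has
content in finite dimensions.

Three lemmas of multilinear algebra are collected in \S2. One is a version of
Neumann's theorem on groups with boundedly finite conjugacy classes \cite{N}.
Another transfers an identity from a subspace to an ideal, by adapting to
derivations an argument used for automorphisms by Khukhro, Klyachko, Makarenko
and Melnikova \cite{KKMM}.

In \S3, we repeat It\^o's calculation and keep the error terms, each of which
factors through a finite-dimensional space. These terms need not vanish on any
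subspace of finite codimension, because they involve bilinear forms of infinite
rank. We show instead that, after two more brackets are taken, they give rise
only to operators of bounded rank.

The main results are deduced in \S4. We first treat subalgebras with
finite-dimensional derived algebras in Theorem~\ref{general}, which contains
both of Petravchuk's theorems, and then sharpen the conclusion in the abelian
case. The examples of \S5 show that $\hg'$ cannot always be made abelian, and
that there is no such theorem for three summands.

\section{Multilinear preliminaries}

Throughout, $k$ is an arbitrary field, and vector spaces and Lie algebras over
$k$ may be infinite-dimensional. We write $\hg^{(1)}=\hg'=[\hg,\hg]$ and
$\hg^{(n+1)}=(\hg^{(n)})'$.

We fix an integer $d\ge0$, and call a quantity \textit{bounded} if it is at
most a number depending only on $d$. In particular, bounds do not depend on the
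field, on the algebra, or on any elements chosen during a proof.

\begin{defi}
A subspace of a vector space is \textit{large} if its codimension is bounded.
\end{defi}

The intersection of a bounded number of large subspaces is large, as is the
preimage of a large subspace under a linear map. We say that a formula holds
\textit{on} a subspace $N$ if it holds whenever all its variables lie in $N$.
Sums written $\sum_s$ always have a bounded number of terms.

\begin{lem}\label{dual}
Let $\phi_s$ be $n$-linear forms on $N$, and let $g_s$ be elements of a vector
space. The function $x\mapsto\sum_s\phi_s(x)g_s$ on $N^n$ can be rewritten,
without increasing the number of terms, so that there are tuples $u_t\in N^n$
with $\phi_s(u_t)=\delta_{st}$ for all $s,t$. The new $\phi_s$ and $g_s$ are
linear combinations of the old ones.
\end{lem}

\begin{proof}
Let $\Phi$ be the span of the $\phi_s$, regarded as functions on $N^n$. The
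evaluation functionals span $\Phi^*$, so some of them form a basis. Express the
$\phi_s$ in the dual basis of $\Phi$ and collect terms.
\end{proof}

We refer to this process as \textit{normalizing} the forms $\phi_s$ on $N$. The
$g_s$ will often be functions of further variables.

A multilinear map has \textit{rank at most $r$ in a variable} if every linear
map obtained by fixing all the other variables has rank at most $r$.

\begin{lem}\label{neumann}
If a multilinear map $w:N_1\times\cdots\times N_n\to M$ has rank at most $r$ in
each variable, then its values span a space of dimension at most $2^{n-1}r^n$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put
$T=N_2\otimes\cdots\otimes N_n$, and let $w_x:T\to M$ be the linear map
determined by $x\in N_1$. Let $m$ be the greatest rank of any $w_x$. The
inductive hypothesis gives $m\le2^{n-2}r^{n-1}$. It therefore suffices to show
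that the values of $w$ span a space of dimension at most $2rm$. We do this by a
second induction, on $m$, starting from the trivial case $m=0$.

Choose $x_0$ with $\rank w_{x_0}=m$, and pure tensors $t_1,\dots,t_m$ whose
images under $w_{x_0}$ are independent. Let $T_0$ be their span, and let $Z$ be
the span of all the vectors $w_x(t_j)$. Then $\dim Z\le rm$, and $Z$ contains
the image of $w_{x_0}$. If $\bar w_x:T\to M/Z$ is the induced map, we have
\[ \rank(w_x|_{T_0})+\rank\bar w_x\le\rank w_x\le m. \]
Apply this to both $x$ and $x+x_0$. The two induced maps are equal. The two
restrictions to $T_0$ differ by a map of rank $m$, so their ranks add up to at
least $m$. Hence $\rank\bar w_x\le m/2$ for every $x$. By induction, the values
of $w$ span a space of dimension at most $rm$ modulo $Z$.
\end{proof}

\begin{lem}\label{ideal}
Let $w$ be a multilinear Lie polynomial in a bounded number $n$ of variables,
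and let $N$ be a large subspace of a Lie algebra $\g$. Suppose that the values
of $w$ on $N$ lie in a subspace $Z$ of bounded dimension. Then $\g$ has a large
ideal $\hg$ on which the values of $w$ span a space of bounded dimension. If
$Z=0$, we can arrange that $w$ vanishes on $\hg$.
\end{lem}

\begin{proof}
Start with $N_1=\cdots=N_n=N$, so that $w(N_1,\dots,N_n)\subseteq Z$. Suppose
that some $N_i$ is not an ideal. Take the least such $i$, and choose $y\in\g$
with $[y,N_i]\not\subseteq N_i$. Make the replacements
\begin{gather*}
N_i\ \rightsquigarrow\ N_i+[y,N_i],\qquad Z\ \rightsquigarrow\ Z+[y,Z],\\
N_j\ \rightsquigarrow\ \{x\in N_j:[y,x]\in N_j\}\quad(j\ne i).
\end{gather*}
The inclusion $w(N_1,\dots,N_n)\subseteq Z$ persists, because
\[ w(\dots,[y,x_i],\dots)=[y,w(x_1,\dots,x_n)]
-\sum_{j\ne i}w(\dots,[y,x_j],\dots). \]
Any $N_j$ that is already an ideal is unchanged. The codimension of $N_i$
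decreases, while the other codimensions and $\dim Z$ at most double. Thus $N_1$
becomes an ideal after a bounded number of steps, then $N_2$ does, and so on.
At the end, take $\hg=N_1\cap\cdots\cap N_n$. If $Z$ is initially zero, it
remains so.
\end{proof}

\section{Operators of bounded rank from It\^o's identity}

In this section, $\ag$ and $\bg$ are subalgebras of a Lie algebra $\g$ such
that
\begin{equation}\label{hyp}
\dim\ag',\qquad\dim\bg',\qquad\dim\g/(\ag+\bg)
\end{equation}
are bounded. Choose a vector space complement $E$ to $\ag+\bg$, and let
$\eps:\g\to E$ be the projection with kernel $\ag+\bg$. Choose linear maps
$\alpha:\g\to\ag$ and $\beta:\g\to\bg$ so that
\[ x=\alpha x+\beta x+\eps x,\qquad x\in\g. \]
The subspace $F=E+\ag'+\bg'$ has bounded dimension.

\begin{lem}\label{ito}
Let $a,a_1\in\ag$ and $b,b_1\in\bg$, and use $\alpha,\beta,\eps$ to write
\[ [a_1,b]=a_2+b_2+e_2,\qquad [b_1,a]=a_3+b_3+e_3. \]
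Then $[[a,b],[a_1,b_1]]=R_1-R_2$, where
\begin{align*}
R_1={}&[b_1,[a,\underline{e_2}]]+[\underline{e_3},b_2]
+[b_1,[\underline{[a_1,a]},b]]\\
&\quad+[b_1,\underline{[a,a_2]}]+\underline{[b_3,b_2]}
+[a,\underline{[b_1,b_2]}],\\[3pt]
R_2={}&[a_1,[\underline{e_3},b]]+[a_3,\underline{e_2}]
+[a_1,[a,\underline{[b_1,b]}]]\\
&\quad+[a_1,\underline{[b_3,b]}]+\underline{[a_3,a_2]}
+[\underline{[a_1,a_3]},b].
\end{align*}
\end{lem}

\begin{proof}
Set $c=[a,b]$. The Jacobi identity gives
\begin{align*}
[a_1,c]&=[[a_1,a],b]+[a,a_2+b_2+e_2],\\
[b_1,[a,b_2]]&=[a_3+b_3+e_3,b_2]+[a,[b_1,b_2]],
\end{align*}
so that $[b_1,[a_1,c]]=[a_3,b_2]+R_1$. Likewise,
\begin{align*}
[b_1,c]&=[a_3+b_3+e_3,b]+[a,[b_1,b]],\\
[a_1,[a_3,b]]&=[[a_1,a_3],b]+[a_3,a_2+b_2+e_2],
\end{align*}
so that $[a_1,[b_1,c]]=[a_3,b_2]+R_2$. Finally,
$[c,[a_1,b_1]]=[b_1,[a_1,c]]-[a_1,[b_1,c]]$.
\end{proof}

Each underlined expression lies in $F$. It is a multilinear function of a
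subset $S$ of the four variables $a,b,a_1,b_1$, and in every case $S$ meets
both $\{a,b\}$ and $\{a_1,b_1\}$. Expanding it in a basis of $F$, we see that
$[[a,b],[a_1,b_1]]$ is a sum of a bounded number of products
\begin{equation}\label{shape}
(\text{a scalar form in the variables of }S)\cdot
(\text{a vector multilinear in the others}),
\end{equation}
for sets $S$ of this kind.

We now recast this in terms of operators, writing $\hat y$ for $\ad y$.

\begin{lem}\label{operator}
There are multilinear forms $\phi_s,\psi_s,\theta_s$, linear maps
$P_s:\bg\to\End\g$ and $Q_s:\ag\to\End\g$, and operators $T_s\in\End\g$ such
that
\[ \ad[a,b]\,\hat y-\sum_s\phi_s(a,y)P_s(b)-\sum_s\psi_s(b,y)Q_s(a)
-\sum_s\theta_s(a,b,y)T_s \]
has bounded rank for all $a\in\ag$, $b\in\bg$ and $y\in\ag+\bg$.
\end{lem}

\begin{proof}
For $z\in\g$, we have
\[ [y,z]=[\alpha y,\beta z]-[\alpha z,\beta y]
+\bigl([\alpha y,\alpha z]+[\beta y,\beta z]+[y,\eps z]\bigr). \]
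The expression in parentheses has bounded rank as a function of $z$. Bracket
the first two terms with $[a,b]$ and expand them as in (\ref{shape}), with
$y,z$ now playing the part of $a_1,b_1$ in some order. A product with $z\in S$
has rank at most one as a function of $z$. If $z\notin S$, then $S$ is
$\{a,y\}$, $\{b,y\}$ or $\{a,b,y\}$, and these cases give the three sums.
\end{proof}

\begin{defi}
Let $G,H$ be functions of several variables in $\g$, with values in $\End\g$.
We write $G\equiv H$ \textit{on $N$} if the rank of $G-H$ is bounded on $N$. We
write $G\equiv H$ if this holds on some large subspace $N$.
\end{defi}

This relation is preserved by composing with arbitrary operators on either
side, and by forming linear combinations with a bounded number of terms. If it
holds on $N$, then some of the variables may be fixed at elements of $N$. For
example, when $a\in\ag$ and $b\in\bg$ are fixed, the scalar coefficients in
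Lemma~\ref{operator} are linear forms in $y$. They vanish on a large subspace,
so
\begin{equation}\label{fixed}
\ad[a,b]\,\hat y\equiv0\quad\text{as a function of }y.
\end{equation}
The subspace here depends on $a$ and $b$. The purpose of the next three results
is to remove that dependence, at the cost of two more factors.

\begin{lem}\label{move}
Let $v\in\g$ be fixed and let $n\le3$. If $G\,\hat y_1\cdots\hat y_n\equiv0$,
where $G$ does not depend on the $y_i$, then
$G\,\hat v\,\hat y_1\cdots\hat y_n\equiv0$.
\end{lem}

\begin{proof}
We have
\[ \hat v\,\hat y_1\cdots\hat y_n=\hat y_1\cdots\hat y_n\,\hat v
+\sum_{i=1}^n\hat y_1\cdots\hat y_{i-1}\,\ad[v,y_i]\,
\hat y_{i+1}\cdots\hat y_n. \]
If the hypothesis holds on $N$, the conclusion therefore holds on the large
subspace $\{y\in N:[v,y]\in N\}$.
\end{proof}

\begin{lem}\label{one}
Suppose that $G(x)\,\hat y\equiv\sum_s\phi_s(x,y)T_s$ as functions of
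$x,y\in\g$, where the $\phi_s$ are bilinear forms and the $T_s$ are fixed
operators. Then $G(x)\,\hat y_1\hat y_2\equiv0$.
\end{lem}

\begin{proof}
Let the hypothesis hold on the large subspace $N$. Normalize the $\phi_s$ on
$N$, obtaining pairs $(u_t,v_t)$. Then $T_t-G(u_t)\hat v_t$ has bounded rank.
Also $G(u_t)\hat y\equiv0$, since the linear forms $\phi_s(u_t,\cdot)$ vanish
on a large subspace. Lemma~\ref{move} now gives $T_t\,\hat y\equiv0$ for each
$t$, and hence
\[ G(x)\,\hat y_1\hat y_2\equiv\sum_s\phi_s(x,y_1)\,T_s\,\hat y_2\equiv0.
\qedhere \]
\end{proof}

\begin{prop}\label{key}
Set $P(x_1,x_2)=\ad[\alpha x_1,\beta x_2]$. Then
\[ P(x_1,x_2)\,\hat y_0\hat y_1\hat y_2\equiv0 \]
as a function of all five variables.
\end{prop}

\begin{proof}
After absorbing $\alpha$ and $\beta$ into the notation, Lemma~\ref{operator}
says that
\begin{multline}\label{start}
P(x_1,x_2)\,\hat y\equiv\sum_s\phi_s(x_1,y)P_s(x_2)
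+\sum_s\psi_s(x_2,y)Q_s(x_1)\\+\sum_s\theta_s(x_1,x_2,y)T_s
\end{multline}
on $N=\ag+\bg$. Normalize the $\phi_s$ on $N$, obtaining pairs $(u_t,v_t)$, and
fix $x_1=u_t$. The first sum vanishes for $y$ in a large subspace, and so
\[ P(u_t,x)\,\hat y\equiv\sum_s\psi_s(x,y)Q_s(u_t)
+\sum_s\theta_s(u_t,x,y)T_s. \]
This has the form required in Lemma~\ref{one}. Combining that lemma with
Lemma~\ref{move}, we find that
\[ P(u_t,x)\,\hat v_t\,\hat y_1\hat y_2\equiv0. \]

Next, fix both $x_1=u_t$ and $y=v_t$ in (\ref{start}). The first sum reduces to
$P_t(x_2)$, and the other two vanish for $x_2$ in a large subspace. Thus
$P(u_t,x)\hat v_t\equiv P_t(x)$, and it follows that
$P_t(x)\hat y_1\hat y_2\equiv0$ for each $t$. After normalizing the $\psi_s$,
the same argument with the roles of $x_1,x_2$ exchanged gives
$Q_t(x)\hat y_1\hat y_2\equiv0$. Consequently,
\[ P(x_1,x_2)\,\hat y_0\hat y_1\hat y_2\equiv
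\sum_s\theta_s(x_1,x_2,y_0)\,T_s\,\hat y_1\hat y_2 \]
on some large subspace $N'$.

Finally, normalize the $\theta_s$ on $N'$, obtaining triples $(p_t,q_t,r_t)$.
Substituting them gives
\[ T_t\,\hat y_1\hat y_2\equiv P(p_t,q_t)\,\hat r_t\,\hat y_1\hat y_2. \]
By (\ref{fixed}) and Lemma~\ref{move}, we have
$P(p_t,q_t)\hat r_t\hat y_1\equiv0$. So $T_t\hat y_1\hat y_2\equiv0$ for each
$t$, and the proposition follows.
\end{proof}

\section{Solvable ideals of bounded codimension}

Consider the Lie polynomial
\begin{equation}\label{delta}
\delta(y_1,y_2,y_3,y_4)=[[y_1,y_2],[y_3,y_4]]
=(\hat y_1\hat y_2\hat y_3-\hat y_2\hat y_1\hat y_3)(y_4).
\end{equation}
By skew-symmetry, any one of its variables can be moved to the last place, up
to sign. Hence, if $G\,\hat y_1\hat y_2\hat y_3\equiv0$ on $N$, with $G$
independent of the $y_i$, then $G(\delta(y_1,y_2,y_3,y_4))$ has bounded rank in
each of $y_1,\dots,y_4$ on $N$. This observation allows us to combine
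Proposition~\ref{key} with the lemmas of \S2.

\begin{thm}\label{general}
Let $\ag,\bg$ be subalgebras of a Lie algebra $\g$ such that each of
$\ag'$, $\bg'$ and $\g/(\ag+\bg)$ has dimension at most $d$. Then $\g$ has an
ideal $\hg$, of codimension bounded in terms of $d$, such that
$[\hg,\hg^{(3)}]=0$. In particular, $\hg$ has derived length at most $4$.
\end{thm}

\begin{proof}
The centralizer of $\ag'$ in $\ag$ is a subalgebra of codimension at most
$d^2$ in $\ag$, and its derived algebra is abelian. Replace $\ag$ by this
centralizer, and do the same for $\bg$. The numbers (\ref{hyp}) remain bounded,
and $\ag',\bg'$ are now abelian.

For $x_1,\dots,x_4\in\ag+\bg$, we can write
\[ \ad[x_1,x_2]=C+\hat e,\qquad\ad[x_3,x_4]=D+\hat f, \]
where $e,f\in\ag'+\bg'$ and
\[ C=P(x_1,x_2)-P(x_2,x_1),\qquad D=P(x_3,x_4)-P(x_4,x_3). \]
Therefore
\[ \ad\delta(x_1,\dots,x_4)=[C,D]+[C,\hat f]+[\hat e,D]+\ad[e,f]. \]
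Put $Y=\hat y_1\hat y_2\hat y_3$. Proposition~\ref{key} gives
$CY\equiv DY\equiv0$. Applying Lemma~\ref{move} to the elements of a basis of
$\ag'+\bg'$, we also get $C\hat fY\equiv D\hat eY\equiv0$. The element $[e,f]$
lies in $[\ag',\bg']$, which is spanned by at most $d^2$ fixed brackets
$[a,b]$, so $\ad[e,f]\,Y\equiv0$ by (\ref{fixed}). Altogether,
\[ \ad\delta(x_1,\dots,x_4)\,\hat y_1\hat y_2\hat y_3\equiv0. \]

It follows that, on a large subspace, the polynomial
\[ [\delta(x_1,\dots,x_4),\delta(y_1,\dots,y_4)] \]
has bounded rank in each $y_i$. By skew-symmetry, the same is true of each
$x_i$. Lemmas \ref{neumann} and \ref{ideal} provide a large ideal $\hg_0$ for
which $\hg_0^{(3)}$ has bounded dimension. Since $\hg_0^{(3)}$ is an ideal of
$\g$, its centralizer $\hg$ in $\hg_0$ is again a large ideal of $\g$, and
$[\hg,\hg^{(3)}]=0$.
\end{proof}

When the subalgebras are abelian, we can obtain the best possible conclusion.

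\begin{thm}\label{main}
Let $\ag,\bg$ be abelian subalgebras of a Lie algebra $\g$ such that $\ag+\bg$
has codimension at most $d$. Then $\g$ has an ideal $\hg$, of codimension
bounded in terms of $d$, such that $[\hg',[\hg',\hg']]=0$. In particular, $\hg$
has derived length at most $3$.
\end{thm}

\begin{proof}
By Lemma~\ref{ideal}, it is enough to find a large subspace on which
\[ w(x_1,\dots,x_6)=[[x_1,x_2],[[x_3,x_4],[x_5,x_6]]] \]
vanishes. We shall make use of the Jacobi identity in the form
\begin{multline}\label{jacobi}
w(x_1,x_2,x_3,x_4,x_5,x_6)+w(x_3,x_4,x_5,x_6,x_1,x_2)\\
+w(x_5,x_6,x_1,x_2,x_3,x_4)=0.
\end{multline}
The argument has four steps.

\smallbreak\noindent(i) We first reduce to scalar forms. On $\ag+\bg$, we have
$\ad[x_1,x_2]=P(x_1,x_2)-P(x_2,x_1)$. Proposition~\ref{key} and (\ref{delta})
give a large subspace $N\subseteq\ag+\bg$ on which $w$ has bounded rank in each
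of its last four variables. By (\ref{jacobi}), it also has bounded rank in the
first two. Lemma~\ref{neumann} shows that the values of $w$ on $N$ lie in a
space of bounded dimension. A bounded number of functionals $\lambda\in\g^*$
separate the points of this space. So it suffices to show, for any given
$\lambda$, that the scalar form $f=\lambda\circ w$ vanishes on a large
subspace.

\smallbreak\noindent(ii) Next we decompose $f$. Since $\ag$ and $\bg$ are
abelian, Lemma~\ref{ito} reads
\begin{equation}\label{abelian}
[[a,b],[a_1,b_1]]=[b_1,[a,e_2]]+[e_3,b_2]-[a_1,[e_3,b]]-[a_3,e_2].
\end{equation}
Here $b_2,e_2$ depend only on $(b,a_1)$, and $a_3,e_3$ only on $(a,b_1)$.
Moreover, $[x,y]=[\alpha x,\beta y]-[\alpha y,\beta x]$ on $\ag+\bg$. We draw
two conclusions.

First, if $u,v\in\ag+\bg$ are fixed, then
\begin{equation}\label{commute}
[[u,v],[y,z]]=0\quad\text{for all $y,z$ in a large subspace}.
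\end{equation}
Indeed, we may take the subspace of those $x\in\ag+\bg$ for which $\eps$
annihilates $[\alpha x,\beta u]$, $[\alpha x,\beta v]$, $[\beta x,\alpha u]$
and $[\beta x,\alpha v]$.

Secondly, expanding $e_2$ and $e_3$ in a basis of $E$ shows that, on
$\ag+\bg$, the form $\lambda([[x_1,x_2],[y,z]])$ is a sum of a bounded number
of products of bilinear forms $\sigma(x_i,y)\tau(x_j,z)$ with
$\{i,j\}=\{1,2\}$. For arbitrary $y,z\in\g$, we have
\[ [y,z]=[y-\eps y,z-\eps z]+[\eps y,z]+[y-\eps y,\eps z]. \]
Take $y=[x_3,x_4]$ and $z=[x_5,x_6]$. The first of these three terms
contributes to $f$ a form $f_1$, which is a sum of a bounded number of products
of trilinear forms
\begin{equation}\label{f1}
\sigma(x_1,x_3,x_4)\,\tau(x_2,x_5,x_6)\quad\text{or}\quad
\sigma(x_2,x_3,x_4)\,\tau(x_1,x_5,x_6).
\end{equation}
The other two contribute
\[ f_2=\sum_s\phi_s(x_3,x_4)\,g_s(x_1,x_2,x_5,x_6)
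+\sum_s\psi_s(x_5,x_6)\,h_s(x_1,x_2,x_3,x_4), \]
where all the factors are scalar multilinear forms. Thus $f=f_1+f_2$ on $N$.

\smallbreak\noindent(iii) We show that $f_2$ vanishes on a large subspace. Fix
either of the pairs $(x_3,x_4)$ or $(x_5,x_6)$ in $N^2$. Then $f$ vanishes when
the remaining variables lie in a suitable large subspace, by (\ref{commute}).
So does $f_1$, because each product (\ref{f1}) now has a factor that is a
linear form in $x_1$ or $x_2$. Hence $f_2$ has the same property.

Normalize the $\phi_s$ on $N$, obtaining pairs $(u_t,v_t)$, and apply this
property with $(x_3,x_4)=(u_t,v_t)$. On a large subspace $N'\subseteq N$, we
get
\[ g_t(x_1,x_2,x_5,x_6)=-\sum_s\psi_s(x_5,x_6)\,h_s(x_1,x_2,u_t,v_t) \]
for all $t$. Therefore $f_2$ can be written on $N'$ as
\[ f_2=\sum_s\psi_s(x_5,x_6)\,\tilde h_s(x_1,x_2,x_3,x_4). \]
Now normalize the $\psi_s$ on $N'$, and fix $(x_5,x_6)$ at each of the
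resulting pairs. The same property shows that every $\tilde h_t$ vanishes on a
large subspace. So $f_2=0$, and $f=f_1$, on a large subspace
$N''\subseteq N'$.

\smallbreak\noindent(iv) It remains to deal with $f_1$. Apply $\lambda$ to
(\ref{jacobi}) and insert (\ref{f1}). On $N''$, this gives a relation
$\sum_\pi f_\pi=0$, in which $\pi$ runs over the six distinct partitions
\[ 134|256,\quad234|156,\quad356|124,\quad456|123,\quad125|346,\quad126|345. \]
For $\pi=S|T$, the form $f_\pi$ is a sum $\sum_s\sigma_s(x_S)\tau_s(x_T)$ of
products of trilinear forms in the indicated variables. The first two of these
forms add up to $f$.

Fix $\pi=S|T$, normalize the $\sigma_s$ on $N''$, and substitute the $t$-th
resulting triple for $x_S$. Then $f_\pi$ becomes $\tau_t(x_T)$. Every other
partition has a part containing exactly one element of $T$. Consequently, each
product occurring in the other five forms acquires a factor that is a linear
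form in a single variable. There are a bounded number of these linear forms,
and the relation shows that $\tau_t$ vanishes on their common kernel in $N''$.
Thus each $f_\pi$ vanishes on a large subspace, and so does $f$.
\end{proof}

We can now answer the question raised in the Introduction.

\begin{cor}
A Lie algebra which is the sum of two almost abelian subalgebras has an ideal
of finite codimension and derived length at most $3$.
\end{cor}

\begin{proof}
If the summands have abelian ideals $\ag$ and $\bg$ of codimensions $d_1$ and
$d_2$, then $\ag+\bg$ has codimension at most $d_1+d_2$. Apply
Theorem~\ref{main}.
\end{proof}

\begin{cor}
Let $\g$ be a finite-dimensional Lie algebra satisfying the hypotheses of
Theorem~\ref{general}. Then the codimension and the derived length of its
solvable radical are bounded in terms of $d$, independently of the field.
\end{cor}

\begin{proof}
The radical contains $\hg$, and has derived length at most $4+\dim\g/\hg$.
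\end{proof}

\begin{rem}
The proofs yield computable bounds for the codimension of $\hg$, but these are
large and we have not tried to optimize them. We do not know whether the
derived length $4$ in Theorem~\ref{general} can be lowered to $3$.
\end{rem}

\section{Examples}

In view of It\^o's theorem, one might expect to find an ideal of finite
codimension whose derived algebra is abelian. Our first example rules this out,
even when one summand is abelian and the other has an abelian ideal of
codimension one.

\begin{exam}
Let $I_1,\dots,I_5$ be disjoint sets, with $I_1,I_3,I_5$ infinite and $I_2,I_4$
singletons. For $i<j$, let $\g_{ij}$ be the span of the matrix units with row
in $I_i$ and column in $I_j$. Then $\g=\bigoplus_{i<j}\g_{ij}$ is a Lie algebra
under the commutator. Set
\[ \ag=\g_{12}+\g_{14}+\g_{15}+\g_{34}+\g_{35},\qquad
\bg=\g_{13}+\g_{23}+\g_{25}+\g_{45}. \]
In each of these subspaces, no index occurs both as a row and as a column, so
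both are abelian. Since $[\g_{24},\bg]\subseteq\g_{25}$, the space
$\bg+\g_{24}$ is a subalgebra containing $\bg$ as an ideal of codimension one,
and
\[ \g=\ag\oplus(\bg+\g_{24}). \]

Let $N$ be any subspace of finite codimension in $\g$. Choose non-zero elements
$x_1\in N\cap\g_{12}$ and $x_4\in N\cap\g_{45}$. The product
$\g_{23}\times\g_{34}\to\g_{24}\cong k$ is a pairing of infinite rank, so there
exist $x_2\in N\cap\g_{23}$ and $x_3\in N\cap\g_{34}$ with $x_2x_3\ne0$. Then
\[ [[x_1,x_2],[x_3,x_4]]=x_1x_2x_3x_4\ne0. \]
Hence no subalgebra of finite codimension has an abelian derived algebra. Both
the class $2$ and the derived length $3$ in Theorem~\ref{main} are therefore
optimal, over every field.
\end{exam}

\begin{exam}
Let $\bg=k[t_1,t_2,\dots]$, regarded as an abelian Lie algebra. Let $\ag$ be
the Heisenberg algebra of operators on $\bg$ spanned by the multiplications
$t_i$, the derivatives $\partial/\partial t_i$ and the identity $e$. The
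semidirect product $\g=\ag\ltimes\bg$ satisfies the hypotheses of
Theorem~\ref{general} with $d=1$.

If $\hg$ is a subalgebra of finite codimension, then $e\in\hg'$, because the
commutator form on $\ag$ has infinite rank. As $[e,b]=b$ for all $b\in\bg$, the
algebra $\hg'$ contains the non-zero subspace $\hg\cap\bg$ and is not
nilpotent. So the conclusion of Theorem~\ref{main} can fail under the weaker
hypotheses of Theorem~\ref{general}.
\end{exam}

\begin{exam}
Suppose that $k$ has characteristic different from $2$, and let $e,h,f$ be the
standard basis of $\mathfrak{sl}(2,k)$. The algebra
$\mathfrak{sl}(2,k)\otimes k[t]$ is the sum of the three abelian subalgebras
$e\otimes k[t]$, $h\otimes k[t]$ and $f\otimes k[t]$. Its ideals have the form
$\mathfrak{sl}(2,k)\otimes J$ with $J$ an ideal of $k[t]$, and the derived
algebra of such an ideal is $\mathfrak{sl}(2,k)\otimes J^2$. Thus it has no
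non-zero solvable ideal, and our results do not extend to three summands.
\end{exam}

\end{document}
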